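\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Daugavet property and property $\Gamma$]{Daugavet property in tensor products of II$_1$ factors and property $\Gamma$}
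\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Daugavet property; projective tensor product; injective tensor product; II$_1$ factor; property $\Gamma$; spectral gap}
\subjclass[2020]{Primary 46B04; Secondary 46B28, 46L10, 46L36}

\begin{abstract}
We show that a II$_1$ factor $M$ has property $\Gamma$ of Murray and von Neumann if, and only if, $M\pten C[0,1]$ has the Daugavet property. The same criterion holds for $M_*\iten L_1[0,1]$ and for $M_*\iten M_*$. When $M$ fails property $\Gamma$, no projective tensor product of $M$ with an infinite-dimensional $C^*$-algebra or $L_1$-predual has the Daugavet property. Thus Werner's question on tensor products of Daugavet spaces has a negative answer already for classical spaces, such as the free group factors and the Fourier algebras of free groups. The main tool is a family of operators from $M$ into $\ell_1^k$ whose contractive extensions produce states commuting with prescribed elements. It also shows that $M\subseteq B(H)$ is hyperfinite exactly when all operators from $M$ into the spaces $\ell_1^k$ extend to $B(H)$ with the same norm.
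\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} of a Banach space $X$ is the requirement that
$$
\|\Id+T\|=1+\|T\|
$$
for all rank-one operators $T$ on $X$. Its modern theory starts with \cite{kssw}, where it is translated into a condition on the slices of the unit ball. The basic examples are $C[0,1]$ and $L_1[0,1]$. Their non-commutative counterparts are examples too: non-atomic $C^*$-algebras and preduals of non-atomic von Neumann algebras have the Daugavet property \cite{bm,oik}.

In 2001, D.~Werner asked whether the property passes from two spaces to their projective and injective tensor products \cite[Section~6]{werner}. It is not enough that one of the two spaces has it \cite{kkw}. When both do, several classical cases have been settled in the affirmative. Rueda Zoca, Tradacete and Villanueva \cite{rtv} treated projective products of $L_1$-preduals and injective products of $L_1$-spaces. Mart\'in and Rueda Zoca \cite{mr} introduced the weak operator Daugavet property (WODP), a strengthening which is inherited by projective products, and applied a polynomial form of it to symmetric products. Rueda Zoca \cite{rz} proved that $X\iten Y$ has the Daugavet property if $X^*$ and $Y^*$ have the WODP, and Qi, Liu and Li \cite{qll} obtained positive results for projective products of non-commutative $L_1$-spaces. In the opposite direction, Hamad has recently shown that the Daugavet property does not imply the WODP \cite{ham1}, and has answered Werner's question in the negative for both norms \cite{ham2}. His tensor counterexamples are built for that purpose from a sequence of finite-dimensional extensions.

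These results do not decide the non-commutative versions of the two theorems of \cite{rtv}, which concern projective products of operator algebras and injective products of their preduals. We show that the answer there depends on the algebra, and that for II$_1$ factors it is governed by the invariant which Murray and von Neumann \cite{mvn} used to distinguish the hyperfinite factor from the free group factors.

\begin{theorem}\label{thm:main}
For a II$_1$ factor $M$, the following assertions are equivalent:
\begin{enumerate}[(1)]
\item $M$ has property $\Gamma$.
\item $M\pten Y$ has the Daugavet property for every Banach space $Y$ with the WODP and the metric approximation property.
\item $M\pten C[0,1]$ has the Daugavet property.
\item $M_*\iten L_1[0,1]$ has the Daugavet property.
\item $M_*\iten M_*$ has the Daugavet property.
\end{enumerate}
\end{theorem}

The substantial part is the necessity of property $\Gamma$, which we prove in a stronger form.

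\begin{theorem}\label{thm:neg}
Let $M$ be a II$_1$ factor without property $\Gamma$.
\begin{enumerate}[(a)]
\item If $Y$ is an infinite-dimensional $C^*$-algebra or $L_1$-predual, then $M\pten Y$ fails the Daugavet property.
\item If $N$ is an infinite-dimensional von Neumann algebra, then $M_*\iten N_*$ fails the Daugavet property.
\end{enumerate}
\end{theorem}

For instance, the free group factor $L(\mathbb F_2)$ and the Fourier algebra $A(\mathbb F_2)=L(\mathbb F_2)_*$ have the Daugavet property, but
$$
L(\mathbb F_2)\pten C[0,1],\quad L(\mathbb F_2)\pten L(\mathbb F_2),\quad A(\mathbb F_2)\iten L_1[0,1],\quad A(\mathbb F_2)\iten A(\mathbb F_2)
$$
all fail it. So stability can fail even when one of the spaces is $C[0,1]$ or $L_1[0,1]$. In the last two examples both spaces are separable and have the metric approximation property \cite{haa79}.

The method also gives a characterisation of hyperfiniteness. By the non-commutative Grothendieck inequality \cite{haa85}, operators from a $C^*$-algebra into $\ell_1^k$ extend to any larger $C^*$-algebra with a universal loss in the norm. We determine when there is no loss.

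\begin{theorem}\label{thm:hyper}
A II$_1$ factor $M\subseteq B(H)$ is hyperfinite if, and only if, for every $k\in\mathbb N$, every operator from $M$ into $\ell_1^k$ extends to $B(H)$ with the same norm.
\end{theorem}

The paper is organised as follows. Section~\ref{sec:notation} collects the results that we quote and an elementary convexity estimate. Section~\ref{sec:rigid} contains the main construction. Given finitely many elements of a corner of $M$, we build a norm-one operator from $M$ into $\ell_1^k$, each of whose contractive extensions yields a state commuting with those elements. Theorem~\ref{thm:hyper} follows at once. In Section~\ref{sec:full} we combine this operator with Connes' spectral gap theorem. Operators weakly close to it cannot concentrate on projections of small trace, and this proves Theorem~\ref{thm:neg}. In Section~\ref{sec:gamma} we show that almost central projections do allow such a concentration, which completes the proof of Theorem~\ref{thm:main}.

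\section{Notation and preliminary results}\label{sec:notation}

All Banach spaces are complex, and $\T$ is the unit circle. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. A \emph{slice} of $B_X$ is a set $\{x\in B_X\colon \re x^*(x)>1-\alpha\}$ with $x^*\in S_{X^*}$ and $\alpha>0$. A \emph{contraction} is an operator, or an element of a $C^*$-algebra, of norm at most one. The bilinear duality between $\ell_1^k$ and $\ell_\infty^k$ is denoted by $\langle\cdot,\cdot\rangle$.

We identify $(X\pten Y)^*$ with $\Li(X,Y^*)$ and with the bounded bilinear forms on $X\times Y$. The space $X\iten Y$ is the closure of $X\otimes Y$ in $\Li(X^*,Y)$; recall that the injective norm respects subspaces \cite{ryan}. Part (a) of the next lemma comes from \cite{kssw} and part (b) from \cite{shv}.

\begin{lemma}\label{lem:daug}
Let $X$ be a Banach space.
\begin{enumerate}[(a)]
\item $X$ has the Daugavet property if, and only if, $\sup_{y\in S}\|x+y\|=2$ for every $x\in S_X$ and every slice $S$ of $B_X$.
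\item In that case, the same equality holds for every non-empty relatively weakly open set $S\subseteq B_X$. Moreover, $\sup_{y^*\in U}\|x^*+y^*\|=2$ for every $x^*\in S_{X^*}$ and every non-empty relatively weak-star open set $U\subseteq B_{X^*}$.
\end{enumerate}
\end{lemma}

\begin{definition}[{\cite[Definition~5.2]{mr}}]
A Banach space $Y$ has the \emph{WODP} if for all $y_1,\ldots,y_n\in S_Y$, $y'\in B_Y$, $\eps>0$ and every slice $S$ of $B_Y$, there are $y\in S$ and $T\in\Li(Y,Y)$ such that $\|T\|\leq1+\eps$, $\|Ty-y'\|<\eps$ and $\|Ty_i-y_i\|<\eps$ for all $i$.
\end{definition}

An \emph{$L_1$-predual} is a space whose dual is isometric to an $L_1$-space. Such spaces have the metric approximation property, and those with the Daugavet property have the WODP \cite[Remark~5.8 and Proposition~5.9]{mr}.

Our II$_1$ factors have separable predual. The normalised trace of $M$ is $\tau$, and $M_*$ is identified with $L_1(M,\tau)$ through $a\mapsto\tau(a\,\cdot)$; see \cite{tak} for background. The factor $M$ has \emph{property $\Gamma$} if it contains unitaries $u_n$ with $\tau(u_n)=0$ and $\|[u_n,x]\|_2\to0$ for every $x\in M$. We use the following two results, due to Dixmier \cite[Proposition~1.10]{dix} and Connes \cite[Theorem~2.1]{connes}, respectively.

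\begin{theorem}\label{thm:DC}
Let $M$ be a II$_1$ factor.
\begin{enumerate}[(a)]
\item If $M$ has property $\Gamma$ and $m\in\mathbb N$, there are projections $p_{1,n},\ldots,p_{m,n}$ of trace $1/m$ and sum $1$ such that $\lim_n\|[p_{j,n},x]\|_2=0$ for all $j$ and all $x\in M$.
\item If $M$ fails property $\Gamma$, there are unitaries $g_1,\ldots,g_d\in M$ and $\kappa>0$ such that
$$
\|\xi-\tau(\xi)1\|_2^2\leq\kappa\sum_{l=1}^d\|[g_l,\xi]\|_2^2\qquad(\xi\in L_2(M,\tau)).
$$
\end{enumerate}
\end{theorem}

Let $f$ be a norm-one functional on a unital $C^*$-algebra and suppose that $f(x)=1$ for a contraction $x$. Then
\begin{equation}\label{eq:polar}
\varphi:=f(x\,\cdot)\ \text{ is a state, and }\ f=\varphi(x^*\,\cdot).
\end{equation}
Indeed, write $f=(\pi(\cdot)\xi\,|\,\eta)$ for a representation $\pi$ and unit vectors $\xi,\eta$. Then $\pi(x)\xi=\eta$ and $\pi(x)^*\eta=\xi$.

Elements $u,z$ of a $C^*$-algebra are \emph{orthogonal} if $u^*z=0=zu^*$; in that case $\|u+z\|=\max\{\|u\|,\|z\|\}$. The next estimate is a crude form of Haagerup's theorem on the complex uniform convexity of duals of $C^*$-algebras (see \cite{dgt}).

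\begin{lemma}\label{lem:convex}
Let $A,A'$ be unital $C^*$-algebras and let $T\colon A\to(A')^*$ be a contraction. If $u\in B_A$ satisfies $\|Tu\|\geq1-\delta$, then $\|Tz\|\leq4\sqrt\delta\,\|z\|$ for every $z\in A$ orthogonal to $u$.
\end{lemma}

\begin{proof}
We may assume that $\|z\|=1$ and $\delta<1/16$. For $\lambda\in\T$, the functional $f_\lambda=Tu+\lambda Tz$ has norm at most one. Fix $\delta<\delta'<1/16$. By the Russo--Dye theorem there is a unitary $y\in A'$ with $(Tu)(y)\geq1-\delta'$. Then $|(Tz)(y)|\leq\delta'$, so $\re f_\lambda(y)\geq1-2\delta'$.

Let $a\in A'$ be a self-adjoint contraction. Since $\|y(\cos t+ia\sin t)\|\leq1$ for all real $t$, we have $(\re f_\lambda(y))^2+(\im f_\lambda(ya))^2\leq1$. Hence $|\im f_\lambda(ya)|\leq2\sqrt{\delta'}$. Comparing $\lambda$ with $-\lambda$ gives $|(Tz)(ya)|\leq2\sqrt{\delta'}$. Every contraction of $A'$ has the form $y(a+ia')$ with $a,a'$ self-adjoint contractions, so $\|Tz\|\leq4\sqrt{\delta'}$.
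\end{proof}

\section{Operators into $\ell_1^k$ and their contractive extensions}\label{sec:rigid}

In this section $M$ is an arbitrary II$_1$ factor. Fix matrix units $(e_{ij})_{i,j=1}^5$ in $M$ with $\sum_ie_{ii}=1$, and put
$$
p=e_{11},\qquad M_0=pMp,\qquad v_i=e_{i1}\quad(1\leq i\leq4),\qquad \Tr=5\tau .
$$
Thus $v_i^*v_j=\delta_{ij}p$, and $\Tr$ restricts to the normalised trace of $M_0$. Inverses of elements of $M_0$ are taken in $M_0$.

Choose equivalent projections $p_1,p_2\in M_0$ with sum $p$, and a self-adjoint unitary $\sigma$ of $M_0$ with $\sigma p_1=p_2\sigma$. Put $q_\pm=\frac12(p\pm\sigma)$ and $d_s=s_1p_1+s_2p_2$ for $s\in\C^2$. Finally, fix $R>0$ and define
\begin{equation}\label{eq:xpm}
w_\pm=2p+Rq_\pm,\quad c=(w_+^2-2p)^{1/2},\quad x_\pm=\bigl(v_1\pm v_2+v_3\,c\,d_{(1,\pm1)}\bigr)w_\pm^{-1}.
\end{equation}
Conjugation by $d_{(1,-1)}$ sends $w_+$ to $w_-$. Hence $x_\pm^*x_\pm=p$, and $\Tr w_\pm=2+R/2$.

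The following proposition is the core of the paper.

\begin{prop}\label{prop:rigid}
Let $u_1,\ldots,u_r\in M_0$ be self-adjoint contractions and let $\delta>0$. There are $k\in\mathbb N$, a normal norm-one operator $T_0\colon M\to\ell_1^k$, vectors $h_\pm\in\T^k$ and a number $\gamma\in[\Tr w_+,\Tr w_++\delta]$ with the following property. If $A$ is a $C^*$-algebra containing $M$ as a unital subalgebra and $T\colon A\to\ell_1^k$ is a contraction extending $T_0$, then there is a state $\zeta$ on $pAp$ such that:
\begin{enumerate}[(a)]
\item $\zeta=\Tr$ on $M_0$;
\item $\zeta(u_lb)=\zeta(bu_l)$ for all $b\in pAp$ and $1\leq l\leq r$;
\item $\langle T(x_\pm b),h_\pm\rangle=\gamma^{-1}\zeta(w_\pm b)$ for all $b\in pAp$.
\end{enumerate}
\end{prop}

The adjoint of $T_0$ will have to attain its norm at many prescribed points. The next lemma achieves this by a small commutative correction. It is a variant of the classical fact that smooth symmetric convex bodies are generalised zonoids \cite[Section~3.5]{schneider}. Tori carry their normalised Haar measure.

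\begin{lemma}\label{lem:zonoid}
For every finite set $\Sigma\subseteq\T^k$, $k\geq2$, there is a constant $C$ with the following property. If $\psi$ is a real $C^2$ function on $\T^k$ with $\psi(\lambda h)=\psi(h)$ for all $\lambda\in\T$, there is a linear map $G\colon\C^k\to C(\T^{k-1})$ such that
\begin{enumerate}[(i)]
\item $\|Gh\|_1\leq C\|\psi\|_{C^2}$ for every $h\in\T^k$;
\item the function $h\mapsto\psi(h)+\|Gh\|_1$ attains its maximum over $\T^k$ at every point of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\psi$ as a function of $z=(h_2\bar h_1,\ldots,h_k\bar h_1)\in\T^{k-1}$, and let $\Sigma'$ be the image of $\Sigma$ in $\T^{k-1}$. The constants $C_1,\ldots,C_4$ below depend only on $\Sigma$.

The trigonometric polynomial $P(z)=\prod_{z'\in\Sigma'}|z-z'|^2$ vanishes on $\Sigma'$ and dominates a positive multiple of $\operatorname{dist}(z,\Sigma')^2$. Real trigonometric polynomials are dense in $C^1(\T^{k-1})$, so some finite-dimensional space of them realises all possible values and gradients on $\Sigma'$. In that space we find $g_1$ with $\|g_1\|_{C^2}\leq C_1\|\psi\|_{C^2}$ such that $\psi-g_1$ and its gradient vanish on $\Sigma'$. Taylor's formula gives $\psi-g_1\leq C_2\|\psi\|_{C^2}P$. So $g=-g_1-C_2\|\psi\|_{C^2}P$ satisfies
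$$
\psi+g\leq0,\quad\text{with equality on }\Sigma'.
$$
Moreover, $\|g\|_\infty\leq C_3\|\psi\|_{C^2}$, and the spectrum of $g$ lies in a finite set $\Lambda\subseteq\Z^{k-1}$ which depends only on $\Sigma$.

For small $t>0$, consider
$$
K_t(z):=\Bigl|1+t\sum_jz_j\Bigr|=\sum_{a,b\geq0}\binom{1/2}{a}\binom{1/2}{b}\,t^{a+b}\Bigl(\sum_jz_j\Bigr)^a\Bigl(\sum_j\bar z_j\Bigr)^b .
$$
A character $z^n$ first occurs when $a$ and $b$ are the sums of the positive and of the negative parts of the coordinates of $n$, and it occurs there with a non-zero coefficient. Hence we can fix $t$ so that $\widehat{K_t}(n)\neq0$ for all $n\in\Lambda$. These Fourier coefficients are real and even in $n$. Therefore there is a real trigonometric polynomial $\rho_0$ with
$$
\int K_t(z\xi)\rho_0(\xi)\,d\xi=g(z)\qquad\text{and}\qquad\|\rho_0\|_\infty\leq C_4\|\psi\|_{C^2}.
$$
Put $\rho=\rho_0+\|\rho_0\|_\infty\geq0$ and $(Gh)(\xi)=\bigl(h_1+t\sum_{j=2}^kh_j\xi_{j-1}\bigr)\rho(\xi)$. For $h\in\T^k$, the number $\|Gh\|_1=\int K_t(z\xi)\rho(\xi)\,d\xi$ differs from $g(z)$ by a constant. Both assertions follow.
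\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
\emph{Step 1: definition of $T_0$.} Let $0<\eps<1$, to be fixed shortly. Put $c_0=c$ and $c_l=(c^2+\eps u_l)^{1/2}$ for $1\leq l\leq r$, which makes sense because $c^2\geq2p$. Choose linearly independent vectors $t_0,\ldots,t_r\in\T^{r+1}$, and let $L\colon\C^{r+1}\to M_0$ be the linear map with $L(t_l)=c_l-c$. Let $k=r+3$. For $h=(s,t)\in\C^2\times\C^{r+1}$, define
$$
a_h=s_1v_1^*+s_2v_2^*+\bigl(d_sc+L(t)\bigr)v_3^* ,
$$
which is linear in $h$. For $h\in\T^k$, the element
$$
w_h:=(a_ha_h^*)^{1/2}=\Bigl(2p+\bigl(d_sc+L(t)\bigr)\bigl(d_sc+L(t)\bigr)^*\Bigr)^{1/2}
$$
is invertible in $M_0$. Setting $x_h=a_h^*w_h^{-1}$, we have
\begin{equation}\label{eq:xh}
x_h^*x_h=p,\qquad a_hx_h=w_h,\qquad x_h^*v_i=s_iw_h^{-1}\quad(i=1,2).
\end{equation}
Also, for $s\in\T^2$ and $1\leq l\leq r$,
\begin{equation}\label{eq:wh}
w_{(s,t_0)}=d_sw_+d_s^*,\qquad w_{((1,1),t_l)}^2=w_+^2+\eps u_l .
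\end{equation}
For $h_\pm:=((1,\pm1),t_0)$ we get $w_{h_\pm}=w_\pm$ and $x_{h_\pm}=x_\pm$.

The function $\psi(h)=\Tr w_h-\Tr w_+$ on $\T^k$ is invariant under multiplication of $h$ by unimodular scalars. It would vanish identically if $L$ were zero. Now $L\to0$ as $\eps\to0$, and the square root is a smooth map on the positive invertible elements of $M_0$. So $\|\psi\|_{C^2}\to0$ as $\eps\to0$. Apply Lemma~\ref{lem:zonoid} to $\psi$ and to
$$
\Sigma=\bigl\{(s,t_l)\colon s\in\Theta,\ 0\leq l\leq r\bigr\},\qquad\text{where }\Theta=\{1,i,-1,-i\}^2 ,
$$
and fix $\eps$ so small that $\|Gh\|_1\leq\delta$ on $\T^k$.

Embed $L_\infty(\T^{k-1})$ in the II$_1$ factor $e_{55}Me_{55}$ so that $\Tr$ restricts to the Haar integral. Then $a_h$ and $Gh$ are orthogonal, whence
$$
\Tr|a_h+Gh|=\Tr w_h+\|Gh\|_1\qquad(h\in\T^k).
$$
This function takes its maximum $\gamma$ at every point of $\Sigma$. Evaluation at $h_+$ shows that $\Tr w_+\leq\gamma\leq\Tr w_++\delta$. Define
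$$
\langle T_0x,h\rangle=\gamma^{-1}\Tr\bigl((a_h+Gh)x\bigr)\qquad(x\in M,\ h\in\C^k).
$$
The operator $T_0$ is normal, and $\|T_0\|=1$ because $B_{\ell_\infty^k}$ is the convex hull of $\T^k$.

\smallskip
\emph{Step 2: all points of $\Sigma$ give the same functional.} Let $T\colon A\to\ell_1^k$ be a contraction extending $T_0$, and put $f_h=\langle T\cdot,h\rangle\in A^*$. For $h\in\Sigma$, choose a contraction $x_h'\in e_{55}Me_{55}$ with $\Tr((Gh)x_h')=\|Gh\|_1$. It is orthogonal to $x_h$. So $X_h=x_h+x_h'$ is a contraction of $M$, and $f_h(X_h)=1$.

By \eqref{eq:polar}, there is a state $\varphi_h$ on $A$ with $f_h=\varphi_h(X_h^*\,\cdot)$. For $b\in pAp$, put $\zeta_h(b)=\gamma\,\varphi_h(w_h^{-1}b)$. By \eqref{eq:xh},
\begin{equation}\label{eq:fh}
\gamma f_h(v_ib)=s_i\zeta_h(b)\quad(i=1,2),\qquad f_h(x_hb)=\varphi_h(b)=\gamma^{-1}\zeta_h(w_hb).
\end{equation}
The left-hand side of the first equality is linear in $h=(s,t)$. Hence there are functionals $\alpha_{ij}$ and $\beta_i(t)$ on $pAp$, not depending on $s$, such that $s_i\zeta_{(s,t)}=s_1\alpha_{i1}+s_2\alpha_{i2}+\beta_i(t)$ on $\Sigma$. In other words,
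$$
\zeta_{(s,t)}=\alpha_{11}+\bar s_1s_2\,\alpha_{12}+\bar s_1\,\beta_1(t)=\alpha_{22}+s_1\bar s_2\,\alpha_{21}+\bar s_2\,\beta_2(t).
$$
The five functions $1,\ \bar s_1s_2,\ \bar s_1,\ s_1\bar s_2,\ \bar s_2$ are distinct characters of the group $\Theta$, so they are linearly independent. It follows that $\zeta_h=\alpha_{11}=:\zeta$ for every $h\in\Sigma$. Now \eqref{eq:fh} gives (c). It also gives (a), since $\gamma f_h(v_1b)=s_1\Tr b$ for $b\in M_0$.

\smallskip
\emph{Step 3: positivity and commutation.} By \eqref{eq:fh}, the functional $\zeta(w_h\,\cdot)$ is positive on $pAp$ for every $h\in\Sigma$. By \eqref{eq:wh}, the average of $w_{(s,t_0)}$ over $s\in\Theta$ is $p_1w_+p_1+p_2w_+p_2=(2+R/2)p$. Thus $\zeta$ is positive, and it is a state by (a).

For self-adjoint $b\in pAp$ and $h\in\Sigma$, the number $\zeta(w_hb)$ is real, so it equals its conjugate $\zeta(bw_h)$. Therefore $w_h$ belongs to the algebra
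$$
\{a\in pAp\colon\zeta(ab)=\zeta(ba)\text{ for all }b\in pAp\}.
$$
By \eqref{eq:wh}, this algebra contains $w_+^2$ and $w_+^2+\eps u_l$. So it contains $u_l$, which is (b).
\end{proof}

As a first application we characterise hyperfiniteness. We use Connes' theorem \cite[Theorem~5.1]{connes}: a II$_1$ factor $Q\subseteq B(H)$ is hyperfinite if, and only if, it is the range of a norm-one projection on $B(H)$, if, and only if, it has a \emph{hypertrace}, that is, a state $\zeta$ on $B(H)$ with $\zeta(ub)=\zeta(bu)$ for all $u\in Q$ and $b\in B(H)$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If $M$ is hyperfinite, compose the given operator with a norm-one projection onto $M$. Conversely, suppose that norm-preserving extensions exist, and apply Proposition~\ref{prop:rigid} with $A=B(H)$. For every finite set of self-adjoint contractions of $M_0$ we get a state on $B(pH)$ commuting with that set. A weak-star cluster point of these states is a hypertrace for $M_0$. So $M_0$ is hyperfinite, and so is $M\cong M_5(\C)\otimes M_0$.
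\end{proof}

\section{Factors without property $\Gamma$}\label{sec:full}

Here $M$ is a II$_1$ factor without property $\Gamma$, and we keep the notation of Section~\ref{sec:rigid}. Consider the normal norm-one functional
$$
f(x)=\Tr(v_4^*x)\qquad(x\in M).
$$
Theorem~\ref{thm:neg} will follow from the next statement. For an operator $J\colon\ell_\infty^k\to N$ into a von Neumann algebra, $J^*$ is regarded as a map from $N_*$ to $\ell_1^k$.

\begin{prop}\label{prop:gap}
There are $k\in\mathbb N$ and a normal norm-one operator $T_0\colon M\to\ell_1^k$ with the following property. Let $N$ be a von Neumann algebra and let $I$ be a directed set. For $i\in I$, let $T_i\colon M\to N_*$ and $J_i\colon\ell_\infty^k\to N$ be contractions, and let $y_i\in B_M$. If $J_i^*T_i\to T_0$ pointwise and $f(y_i)\to1$, then $\limsup_i\|T_iy_i\|\leq\frac12$.
\end{prop}

The corner $M_0$ fails property $\Gamma$, because $M\cong M_5(\C)\otimes M_0$. Let $g_1,\ldots,g_d\in M_0$ and $\kappa$ be given by Theorem~\ref{thm:DC}(b). The following lemma is the usual passage from invariant states to almost invariant vectors, going back to Day and used in \cite{connes}. We regard $M_0$ as the algebra of constant families in $\ell_\infty(I,M_0)$.

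\begin{lemma}\label{lem:day}
Let $\zeta$ be a state on $\ell_\infty(I,M_0)$ which commutes with $g_1,\ldots,g_d$. Then $\zeta(b)\leq\sup_i\Tr b_i$ for every positive $b=(b_i)$.
\end{lemma}

\begin{proof}
Normal states are weak-star dense among all states. By Mazur's theorem, $\zeta$ is the weak-star limit of a net of normal states $\psi$ along which
$$
\theta(\psi):=\sum_{l=1}^d\|\psi(g_l\cdot g_l^*)-\psi\|\longrightarrow0 .
$$
Write $\psi(b)=\sum_i\Tr(\xi_i^2b_i)$ with positive $\xi_i\in L_2(M_0,\Tr)$ and $\sum_i\|\xi_i\|_2^2=1$. The spectral gap and the Powers--St\o rmer inequality $\|\xi-\eta\|_2^2\leq\|\xi^2-\eta^2\|_1$ for $\xi,\eta\geq0$ give
$$
\sum_i\|\xi_i-\Tr(\xi_i)p\|_2^2\leq\kappa\sum_{i,l}\|g_l^*\xi_ig_l-\xi_i\|_2^2\leq\kappa\,\theta(\psi).
$$
Since $\sum_i(\Tr\xi_i)^2\leq1$, we conclude that
$$
\psi(b)^{1/2}=\Bigl(\sum_i\|b_i^{1/2}\xi_i\|_2^2\Bigr)^{1/2}\leq\Bigl(\sup_i\Tr b_i\Bigr)^{1/2}+\bigl(\kappa\,\theta(\psi)\|b\|\bigr)^{1/2}.
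$$
It remains to pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take $R=64^2$ in \eqref{eq:xpm}. Let $r_\pm=x_\pm x_\pm^*$ be the range projections of $x_\pm$. We first check that
$$
\varrho:=(1-r_+)+(1-r_-)
$$
is invertible in $M$. Otherwise, some unital representation of $M$ has a unit vector $\xi$ with $r_+\xi=r_-\xi=\xi$. By \eqref{eq:xpm}, $(v_1^*\mp v_2^*)r_\pm=0$, so $v_1^*\xi=0$. But $v_1^*\xi=v_1^*x_+x_+^*\xi=w_+^{-1}x_+^*\xi\neq0$, a contradiction.

Fix $0<\delta<1$ with $8\sqrt\delta\,(1+\|\varrho^{-1}\|)\leq\frac14$. Let $T_0$, $h_\pm$ and $\gamma$ be given by Proposition~\ref{prop:rigid} for this $\delta$ and for the real and imaginary parts of $g_1,\ldots,g_d$.

Consider nets as in the statement. Let $\U$ be an ultrafilter on $I$ which contains the tails and satisfies $\lim_\U\|T_iy_i\|=\limsup_i\|T_iy_i\|$. Put $A=\ell_\infty(I,M)$ and $A'=\ell_\infty(I,N)$, and define contractions $T\colon A\to(A')^*$ and $J\colon\ell_\infty^k\to A'$ by
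$$
(Ta)(a')=\lim_\U\,(T_ia_i)(a_i'),\qquad Jh=(J_ih)_i .
$$
For $y=(y_i)\in A$ we have $\|Ty\|=\lim_\U\|T_iy_i\|$, so we must show that $\|Ty\|\leq\frac12$.

The contraction $J^*T\colon A\to\ell_1^k$ extends $T_0$. Hence there is a state $\zeta$ on $pAp=\ell_\infty(I,M_0)$ which extends $\Tr$, commutes with $g_1,\ldots,g_d$, and satisfies
\begin{equation}\label{eq:zeta}
\bigl(T(x_\pm b)\bigr)(Jh_\pm)=\gamma^{-1}\zeta(w_\pm b)\qquad(b\in pAp).
\end{equation}
In particular, $\zeta(b)=0$ if $b_i=0$ for all $i$ in some member of $\U$. Together with Lemma~\ref{lem:day}, this yields
\begin{equation}\label{eq:null}
\zeta(b)=0\quad\text{whenever }b\geq0\text{ and }\lim_\U\Tr b_i=0 .
\end{equation}
Taking $b=p$ and $b=q_\pm$ in \eqref{eq:zeta}, we also get
\begin{equation}\label{eq:peaks}
\|Tx_\pm\|\geq\frac{2+R/2}{\gamma}\geq1-\delta,\qquad\|T(x_\pm q_\pm)\|\geq\frac{1+R/2}{\gamma}\geq1-\frac4R .
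\end{equation}
Now write
$$
y=v_4+z+y(1-p),\qquad\text{where }z=yp-v_4 .
$$
We estimate the three terms with Lemma~\ref{lem:convex}.

\smallskip
\emph{The term $v_4$.} Since $x_\pm^*v_4=0$, the element $v_4q_\mp$ is orthogonal to $x_\pm q_\pm$. By \eqref{eq:peaks}, $\|T(v_4q_\mp)\|\leq8/\sqrt R$. As $v_4=v_4q_++v_4q_-$, we obtain $\|Tv_4\|\leq16/\sqrt R=\frac14$.

\smallskip
\emph{The term $z$.} We have $\|z\|\leq2$, $z=zp$ and $\Tr(z_i^*z_i)\leq2-2\re f(y_i)\to0$. So \eqref{eq:null} applies to
$$
b=z^*z+x_+^*zz^*x_+\in pAp .
$$
Given $\eta>0$, let $e$ be the spectral projection of $b$ for the interval $[0,\eta^2]$, taken in the von Neumann algebra $pAp$. Then $\zeta(p-e)\leq\eta^{-2}\zeta(b)=0$, and so $\zeta(w_+e)=\zeta(w_+)$ by the Cauchy--Schwarz inequality. By \eqref{eq:zeta}, the partial isometry $u=x_+e$ satisfies $\|Tu\|\geq1-\delta$.

The element $z'=(1-uu^*)z(p-e)$ is orthogonal to $u$, so $\|Tz'\|\leq8\sqrt\delta$. Moreover, $\|z-z'\|\leq\|ze\|+\|u^*z\|\leq2\eta$ by the choice of $e$. Letting $\eta\to0$ gives $\|Tz\|\leq8\sqrt\delta$.

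\smallskip
\emph{The term $y(1-p)$.} It is the sum of the two elements $(1-r_\pm)\varrho^{-1}y(1-p)$. Each of them has norm at most $\|\varrho^{-1}\|$ and is orthogonal to the corresponding $x_\pm$. By \eqref{eq:peaks}, $\|T(y(1-p))\|\leq8\sqrt\delta\,\|\varrho^{-1}\|$.

\smallskip
Adding the three estimates, we get $\|Ty\|\leq\frac14+8\sqrt\delta\,(1+\|\varrho^{-1}\|)\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We treat both parts at once. In case (a), $N:=Y^{**}$ is an infinite-dimensional von Neumann algebra with predual $Y^*$, and we let $Z=(M\pten Y)^*=\Li(M,N_*)$ with its weak-star topology. In case (b), we let $Z=M_*\iten N_*\subseteq\Li(M,N_*)$ with its weak topology. Suppose that the tensor product in question has the Daugavet property.

Take $k$ and $T_0$ from Proposition~\ref{prop:gap}. Choose pairwise orthogonal non-zero projections $n_1,\ldots,n_k\in N$ and normal states $\omega_j$ with $\omega_j(n_j)=1$. The contractions
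$$
J\colon\ell_\infty^k\to N,\quad Jh=\sum_jh_jn_j,\qquad\iota\colon\ell_1^k\to N_*,\quad\iota\lambda=\sum_j\lambda_j\omega_j,
$$
satisfy $J^*\iota=\Id$. The operators $S_0=\iota T_0$ and $S_1=f(\cdot)\,\omega_1$ are normal and of finite rank. So they belong to $B_Z$ in both cases, and $\|S_1\|=1$.

Let $I$ be the directed set of pairs $i=(F,n)$, with $F\subseteq M$ finite and $n\in\mathbb N$. In case (b), put $J_i=J$. In case (a), the principle of local reflexivity provides a contraction $J_i\colon\ell_\infty^k\to Y$ with $\|J_i^*\iota-\Id\|<1/n$. In both cases,
$$
U_i=\bigl\{T\in B_Z\colon\|J_i^*(T-S_0)x\|<1/n\text{ for all }x\in F\bigr\}
$$
is a relatively open subset of $B_Z$ containing $S_0$. By Lemma~\ref{lem:daug}(b), there is $T_i\in U_i$ with $\|T_i+S_1\|>2-1/n$. After a rotation, we find $y_i\in B_M$ with
$$
\|T_iy_i\|>1-1/n\qquad\text{and}\qquad f(y_i)>1-1/n .
$$
Since $J_i^*T_i\to T_0$ pointwise, this contradicts Proposition~\ref{prop:gap}.
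\end{proof}

\section{Factors with property $\Gamma$}\label{sec:gamma}

We turn to the positive results. Their proofs follow the scheme of \cite{rtv,mr,rz}, with compressions by almost central projections in place of the operators provided by the WODP. It is convenient to include $L_\infty[0,1]$, with the Lebesgue integral as its trace.

\begin{prop}\label{prop:inj}
Suppose that each of $M$ and $N$ is either $L_\infty[0,1]$ or a II$_1$ factor with property $\Gamma$. Then $M_*\iten N_*$ has the Daugavet property.
\end{prop}

\begin{prop}\label{prop:proj}
Let $M$ be a II$_1$ factor with property $\Gamma$, and let $Y$ be a Banach space with the WODP and the metric approximation property. Then $M\pten Y$ has the Daugavet property.
\end{prop}

Both rest on the following lemma.

\begin{lemma}\label{lem:compress}
Let $M$ be $L_\infty[0,1]$ or a II$_1$ factor with property $\Gamma$, and let $m\geq2$. There are operators $U_{j,n}\colon M_*\to M_*$ and maps $\Pi_{j,n}\colon B_M\times B_M\to B_M$, for $1\leq j\leq m$ and $n\in\mathbb N$, with the following properties. All limits are taken as $n\to\infty$.
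\begin{enumerate}[(a)]
\item For $a\in M_*$, we have $U_{j,n}a\to a$ weakly and $\frac1m\sum_jU_{j,n}a\to a$ in norm.
\item $\limsup\|U_{j,n}|_E\|\leq1$ for every finite-dimensional subspace $E\subseteq M_*$.
\item Each functional $U_{j,n}a$ takes the same value at $\Pi_{j,n}(x,x')$ as at $x'$.
\item $\Pi_{j,n}(x,x')\to x+\frac1m(x'-x)$ in the weak-star topology.
\item $\bigl\|\frac1m\sum_j\Pi_{j,n}(x,x')-x\bigr\|\leq4/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a factor, take the projections $p_{j,n}$ of Theorem~\ref{thm:DC}(a). Every weak-star cluster point of $(p_{j,n})_n$ is central, and so it equals $1/m$. For $L_\infty[0,1]$, let $p_{j,n}$ be the indicator function of the numbers whose $n$-th digit in base $m$ is $j-1$. In both cases, by density,
\begin{equation}\label{eq:central}
\|[p_{j,n},a]\|_1\to0\quad\text{and}\quad\tau(p_{j,n}a)\to\tau(a)/m\qquad(a\in L_1(M,\tau)).
\end{equation}
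Writing $e=p_{j,n}$ for short, define
$$
U_{j,n}a=m\,eae,\qquad\Pi_{j,n}(x,x')=(1-e)x(1-e)+ex'e .
$$
Assertion (c) is clear, and (a) and (d) follow from \eqref{eq:central}. The polar decomposition and the Cauchy--Schwarz inequality give
$$
\|eae\|_1\leq\tau(e|a^*|)^{1/2}\,\tau(e|a|)^{1/2}\longrightarrow\|a\|_1/m .
$$
Since $\|U_{j,n}\|\leq m$ and $S_E$ is compact, this implies (b). Finally,
$$
\sum_j\bigl(\Pi_{j,n}(x,x')-x\bigr)=-2x+\sum_jp_{j,n}(x+x')p_{j,n}
$$
has norm at most $4$, which is (e).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Regard the elements of $M_*\iten N_*$ as bilinear forms on $M\times N$. Fix a slice $S=\{\re\Phi>1-\alpha\}$ of the unit ball. By density, it is enough to check Lemma~\ref{lem:daug}(a) at a norm-one element $B_1\in M_*\otimes N_*$. Choose also a norm-one $B\in S\cap(M_*\otimes N_*)$. These forms are normal and of finite rank, so there are contractions $x_1,x'\in M$ and $y_1,y'\in N$ with $B_1(x_1,y_1)=B(x',y')=1$.

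Fix $m\geq2$, and $\eps>0$ so small that $B/(1+\eps)\in S$. Let $U_{j,n},\Pi_{j,n}$ and $U'_{l,n},\Pi'_{l,n}$ be given by Lemma~\ref{lem:compress} for $M$ and for $N$. Put
$$
B_{j,l,n}=(1+\eps)^{-1}(U_{j,n}\otimes U'_{l,n})B .
$$
By (b), these forms lie in the unit ball for large $n$. By (a), their average over $j$ and $l$ converges in norm to $B/(1+\eps)$. Hence there is a pair $(j,l)$ such that $B_{j,l,n}\in S$ for infinitely many $n$.

Let $\tilde x_n=\Pi_{j,n}(x_1,x')$ and $\tilde y_n=\Pi'_{l,n}(y_1,y')$. By (c) and (a),
$$
B_{j,l,n}(\tilde x_n,\tilde y_n)=B_{j,l,n}(x',y')\longrightarrow(1+\eps)^{-1}.
$$
By (d), $B_1(\tilde x_n,\tilde y_n)$ converges to a number within $4/m$ of $1$. Therefore
$$
\sup_{B'\in S}\|B_1+B'\|\geq(1+\eps)^{-1}+1-4/m .
$$
Now let $\eps\to0$ and $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Let $z=\sum_{i=1}^\nu x_i\otimes y_i$ have norm one, with $y_i\in S_Y$. Let $S=\{\re\Phi>1-\alpha\}$ be a slice of the unit ball of $M\pten Y$, with $\alpha<1$, and let $0<\eps<1$. Choose $x_0\in B_M$, $y_0\in B_Y$ and $m\geq2$ with $\re\Phi(x_0,y_0)>1-\alpha+4/m$.

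Take a norm-one bilinear form with value $1$ at $z$. Composing its second variable with a finite-rank contraction which almost fixes the vectors $y_i$, we get a form of norm at most one in $M^*\otimes F$, for some finite-dimensional $F\subseteq Y^*$, whose real part at $z$ exceeds $1-\eps$. We have $(M_*\iten F)^{**}=M^*\iten F$ isometrically \cite{dean}. So Goldstine's theorem gives $B\in M_*\otimes F$ with $\|B\|\leq1$ and $\re B(z)>1-\eps$. In particular, $\re B(x',y')>1-\eps$ for some $x'\in B_M$ and $y'\in B_Y$.

By (a) and (b) of Lemma~\ref{lem:compress}, we can fix $n$ so large that, for every $j$, the form $B_j=(U_{j,n}\otimes\Id)B$ satisfies
$$
\|B_j\|\leq1+\eps,\qquad\re B_j(z)>1-\eps,\qquad\re B_j(x',y')>1-\eps .
$$
By (e), there is $j$ such that $x=\Pi_{j,n}(x_0,x')$ satisfies $\re\Phi(x,y_0)>1-\alpha$. By (c), $\re B_j(x,y')>1-\eps$.

The set $\{y\in B_Y\colon x\otimes y\in S\}$ is a slice of $B_Y$. The WODP, applied with a small enough tolerance, provides an element $y$ of this slice and $T\in\Li(Y,Y)$ with $\|T\|\leq1+\eps$ such that the form $B'=B_j(\cdot,T\cdot)$ satisfies $\re B'(z)>1-\eps$ and $\re B'(x,y)>1-\eps$. Then $x\otimes y\in S$ and
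$$
\|z+x\otimes y\|\geq\frac{2-2\eps}{(1+\eps)^2}.
$$
The elements $z$ considered are dense in the unit sphere, so Lemma~\ref{lem:daug}(a) applies.
\end{proof}

The main result is now a matter of collecting the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:proj} gives (1)$\Rightarrow$(2). Since $C[0,1]$ is an $L_1$-predual with the Daugavet property, (2)$\Rightarrow$(3). Proposition~\ref{prop:inj} shows that (1) implies (4) and (5). By Theorem~\ref{thm:neg}, each of (3), (4) and (5) implies (1).
\end{proof}

The same proof shows that $C[0,1]$ may be replaced in (3) by any $L_1$-predual with the Daugavet property, for instance by $L_\infty[0,1]$. We record some further consequences.

\begin{cor}
\begin{enumerate}[(a)]
\item For II$_1$ factors $M$ and $N$, the space $M_*\iten N_*$ has the Daugavet property if, and only if, both $M$ and $N$ have property $\Gamma$.
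\item A II$_1$ factor without property $\Gamma$ has the Daugavet property but fails the WODP.
\item Let $G$ be a countably infinite group whose non-trivial conjugacy classes are infinite and which is not inner amenable, such as $\mathbb F_2$ or $\mathrm{SL}_3(\Z)$. Then the spaces $L(G)\pten C[0,1]$, $L(G)\pten L(G)$, $A(G)\iten L_1[0,1]$ and $A(G)\iten A(G)$ fail the Daugavet property.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) combines Theorem~\ref{thm:neg}(b) and Proposition~\ref{prop:inj}. For (b), if $M$ had the WODP, then $M\pten C[0,1]$ would have the Daugavet property by \cite[Remark~5.3 and Theorem~5.4]{mr}. For (c), the II$_1$ factor $L(G)$ fails property $\Gamma$ by a theorem of Effros \cite{effros}, and $A(G)=L(G)_*$.
\end{proof}

Our methods leave some cases undecided. The approximation property was used in Proposition~\ref{prop:proj} to reduce to forms of finite rank, so that result does not cover the projective product of two factors. The construction of Section~\ref{sec:rigid} uses the trace, and the symmetric products studied in \cite{mr} are not treated here.

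\begin{prob}
Does $M\pten M$ have the Daugavet property for every II$_1$ factor $M$ with property $\Gamma$? Does the Daugavet property of the projective symmetric tensor powers of $M$ characterise property $\Gamma$? Does Theorem~\ref{thm:neg} extend to full factors of type III?
\end{prob}

\end{document}
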